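# The open $D_2^{(2)}$ spin chain with mixed boundaries is isospectral to an XXZ chain with doubled anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $D_2^{(2)}$ spin chain has two three-parameter families of reflection matrices. Li, Cao, Yang, Shi and Wang found its spectrum when both ends belong to the same family, by factorising the transfer matrix. We solve the two remaining cases, in which the ends belong to different families. For all boundary parameters, the transfer matrix with $N$ sites and anisotropy $\eta$ has, up to an explicit scalar, the spectrum of a single homogeneous open XXZ transfer matrix with $2N$ sites and anisotropy $2\eta$, multiplicities included. Generically the two are conjugate. We deduce a $T$–$Q$ relation and prove that it is complete. The isospectrality is the case $p=2$ of a theorem valid for roots of unity of every order $p$.

## 1. Introduction

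### 1.1 The models

Let $V=\mathbb C^2$ have basis $v_1,v_2$. Write $v_{jk}=v_j\otimes v_k$ and $[x]=x-x^{-1}$. For $q\in\mathbb C^\times$ put
$$\omega=q\,v_{12}+v_{21},\qquad \bar\omega=q^{-1}\omega^{T},\qquad E=\omega\bar\omega,\qquad M=\mathrm{diag}(q,q^{-1}).$$
The six-vertex $R$-matrix in braid form and its general $K$-matrix [3, 4] are
$$r(z)=1+y(z)E,\quad y(z)=\frac{q(z-1)}{q^2-z},\qquad K(z)=\begin{pmatrix}a/z+h& b[z]\\ c[z]& az+h\end{pmatrix}.$$
We write $y_q$ and $E(q)$ when $q$ must be shown. The operator $K_j$ acts on tensor factor $j$, while $E_j$ and $r_j$ act on factors $j,j+1$.

To $K$ we attach the function $\varphi(z)=\varphi_+z+h+\varphi_-/z$, where $\varphi_++\varphi_-=a$ and $\varphi_+\varphi_-=-bc$. Then
$$K(z)K(1/z)=\varphi(z)\varphi(1/z),\qquad K(\pm1)=\varphi(\pm1).\tag{1.1}$$
A second matrix $K'$ has parameters $(a',h',b',c')$ and function $\varphi'$.

Sklyanin's open XXZ transfer matrix [2] on $V^{\otimes L}$, with inhomogeneities $\xi=(\xi_1,\dots,\xi_L)$, is
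$$T(z\,|\,q,\xi,K,K')=\prod_{j=1}^L\mu_q(z,\xi_j)\ \mathrm{tr}_{L+1}\Big(M_{L+1}K'_{L+1}(\tfrac{q^2}{z})\,r_L(\tfrac z{\xi_L})\cdots r_1(\tfrac z{\xi_1})K_1(z)\,r_1(z\xi_1)\cdots r_L(z\xi_L)\Big),$$
where $\mu_q(z,\xi)=q^2/z+z/q^2-\xi-1/\xi$.

A site of the $D_2^{(2)}$ chain is $V\otimes V$. Let $z=e^u$ and $q=e^\eta$, with $\cosh\eta\ne0$. Put $F_K(w)=K_1(-w)\,r(-w^2)\,K_1(w)$ and
$$\check{\mathbf R}(u)=[q^2/z]^2\,r_2(-z)r_1(z)r_3(z)r_2(-z),$$
$$\mathbf K^{\rm I}(u)=\cosh(u-\eta)\,F_K(z)\,r(-1),\qquad \mathbf K^{\rm II}(u)=\sinh(u-\eta)\,F_K(iz).$$
Let $\mathbf R=\mathcal P\check{\mathbf R}$, where $\mathcal P$ exchanges two sites. For $\alpha,\beta\in\{{\rm I},{\rm II}\}$ the transfer matrix is
$$t^{\alpha,\beta}(u)=\mathrm{tr}_0\Big((M\otimes M)_0\,\mathbf K'^{\,\beta}_0(2\eta-u)\,\mathbf R_{0N}(u)\cdots\mathbf R_{01}(u)\,\mathbf K^{\alpha}_0(u)\,\mathbf R_{10}(u)\cdots\mathbf R_{N0}(u)\Big).$$
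These are the factorised matrices (3.1), (3.7) and (A.2) of [1], with the dual reflection matrix (2.13) of [1]. We have removed a constant change of basis and reversed the numbering of the sites. The parameters of [1] are $(a,h,b,c)=\frac12(e^s,-e^{-s},s_1,s_2)$.

### 1.2 Previous results

Martins and Guan [5] found $U(1)$-symmetric reflection matrices and noted that the two ends can be chosen independently. They solved two cases with the same family at both ends, and asked for an extension to all boundary conditions. The quantum-group-invariant chains of types (I,I) and (II,II) are treated in [6, 7, 8].

The most general solution is that of Li, Cao, Yang, Shi and Wang [1]. They factorise $t^{\rm I,I}$ and $t^{\rm II,II}$, with all boundary parameters free, into two staggered XXZ transfer matrices, and obtain inhomogeneous $T$–$Q$ relations. Later work studies such products for general staggered models [9], their thermodynamic limit [10], and quantum-group-invariant chains of higher rank [11].

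To my knowledge, the spectra of $t^{\rm I,II}$ and $t^{\rm II,I}$ have not been determined, even in the $U(1)$-symmetric case. The factorisation argument does not apply to them, because the two auxiliary loops join into one (Section 5).

### 1.3 New results

The *eigenvalues* of a commuting family of matrices depending on $u$ are the diagonal entries of a simultaneous triangular form, regarded as functions of $u$. Two families are *isospectral* if they have the same eigenvalues with the same multiplicities. Equivalently, corresponding linear combinations of their members have equal characteristic polynomials. Isospectrality is therefore preserved under limits.

Let $K^{[2]}$ be the $K$-matrix with parameters
$$(-a^2-2bc,\ \ h^2+2bc,\ \ b^2,\ \ -c^2).$$
Put $\hat K^{\rm I}(Z)=K^{[2]}(Z)$ and $\hat K^{\rm II}(Z)=K^{[2]}(-Z)$.

**Theorem 1.** *Let $N\ge1$, $\cosh\eta\neq0$ and $\alpha\ne\beta$. Put*
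$$f(u)=\begin{cases}-\sinh u\,\cosh(u-2\eta),&(\alpha,\beta)=({\rm I,II}),\\ \ \ \ \cosh u\,\sinh(u-2\eta),&(\alpha,\beta)=({\rm II,I}).\end{cases}$$

*(a) For all boundary parameters, $t^{\alpha,\beta}(u)$ is isospectral to*
$$f(u)\;T\big(e^{2u}\,\big|\,e^{2\eta},(1,\dots,1),\hat K^{\alpha},\hat K'^{\,\beta}\big)\qquad\text{on } L=2N \text{ sites}.$$

*(b) Suppose $\sinh4\eta\ne0$. On a nonempty Zariski-open set of boundary parameters the spectrum is simple, and the two families are conjugate by a matrix independent of $u$.*

To describe the spectrum explicitly, put $L=2N$, $Z=e^{2u}$, $Q=e^{2\eta}$, $X=Z/Q+Q/Z$ and $D=Q+Q^{-1}$. Let $\hat\varphi^{\rm I}(z^2)=\varphi(z)\varphi(-z)$ and $\hat\varphi^{\rm II}(z^2)=\varphi(iz)\varphi(-iz)$. Let $\Phi=\hat\varphi^{\alpha}\hat\varphi'^{\,\beta}$, and let $\Phi_\pm$ be its coefficient of $Z^{\pm2}$. Set
$$A(Z)=\frac{[Q^2/Z]}{[Q/Z]}\,\Phi(Z)\,\mu_Q(Z,1)^L,\qquad \ell=-Q^{-1}(bc')^2-Q(cb')^2,$$
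$$\chi_m=\ell-\Phi_+Q^{2m+1-L}-\Phi_-Q^{L-1-2m}.$$
Call $\Lambda(Z)$ *admissible* if it is a polynomial in $X$ of degree at most $L+2$, its coefficient of $X^{L+2}$ is $\ell$, and $\Lambda(\pm1)=A(\pm1)$. The admissible functions form an affine space of dimension $L$.

**Theorem 2.** *Let $\sinh 4\eta\ne0$ and $\alpha\neq\beta$.*

*(a) The eigenvalues of $t^{\alpha,\beta}/f$ are exactly the admissible $\Lambda$ such that*
$$\Lambda(Z)\Lambda(1/Z)=A(Z)A(1/Z)+O\big((Z-1)^{2L+2}\big).\tag{1.2}$$
*This is a system of $L$ quadratic equations. The multiplicity of an eigenvalue equals its multiplicity as a solution.*

*(b) Assume $\Phi(1)\ne0$. For every eigenvalue $\Lambda$ there is a function $\mathsf Q(Z)$, a monic polynomial in $X$ of degree $m\le L$, such that $m=L$ or $\chi_m=0$, and*
$$\Lambda(Z)\mathsf Q(Z)=A(Z)\,\mathsf Q(Q^2Z)+A(Q^2/Z)\,\mathsf Q(Z/Q^2)+\chi_m(X-D)^{2L+1}(X+D).\tag{1.3}$$
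*Conversely, suppose such a polynomial satisfies $\mathsf Q(\pm1)\ne0$ and divides the right side of (1.3). (This divisibility is the system of Bethe equations.) Then the quotient is an eigenvalue.*

Already the simplest boundary conditions give an identity between Temperley–Lieb Hamiltonians with different loop weights.

**Corollary 3.** *Let $L$ be even, $d=q+q^{-1}\ne0$ and $E_j=E_j(q)$. On $V^{\otimes L}$, the operator*
$$H_{\rm mix}=d\sum_{j=1}^{L-1}E_j-\sum_{j=1}^{L-2}(E_jE_{j+1}+E_{j+1}E_j)-\frac2d\,E_{L-1}$$
*has the same characteristic polynomial as $\sum_{j=1}^{L-1}E_j(q^2)$.*

Theorem 1(a) follows from Theorem 5 below, which treats a transfer matrix whose auxiliary line winds $p$ times, for any $p$. We do not construct the eigenvectors explicitly.

**Sources of ideas.** For qKZ-type equations without boundaries, a step that is a root of unity of order $p$ leads to Bethe equations with parameters raised to the $p$-th power. This is due to Koroteev and Smirnov [12] and to Tarasov and Varchenko [13], and it suggested Theorem 5. Our proof does not use their results. The functional relations and the Bézout count follow the off-diagonal Bethe ansatz [14]. For the XXZ chain itself, relations of the form (1.2) and (1.3) are known [14, 15]. We prove them with multiplicities at the homogeneous point, which is the case needed here. Viewing a $K$-matrix as a two-particle vector goes back to [4].

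## 2. The wound transfer matrix

In Sections 2 and 3, $q$ and the $\xi_j$ are generic unless stated otherwise. The matrices $K,K'$ are arbitrary, and $L\ge1$. We write $x^*=q^2/x$.

### 2.1 Labels

The matrix $r$ is symmetric and satisfies the Yang–Baxter equation, together with $r(x)r(1/x)=1$ and $r(1)=1$. The matrix $K$ satisfies the reflection equation ([3, 4]; equation (3.11) of [1])
$$r(x/w)K_1(x)r(xw)K_1(w)=K_1(w)r(xw)K_1(x)r(x/w).\tag{2.1}$$

Attach a *label* in $\mathbb C^\times$ to each tensor factor. An exchange $(x,w)\to(w,x)$ of the labels in positions $j,j+1$ acts by $r_j(x/w)$. For a reordering $\mathbf x\to\mathbf x'$, let $\mathcal R[\mathbf x\to\mathbf x']$ be the product of these operators along a path of exchanges.

If no two labels have ratio $q^2$, this product is regular. It is independent of the path, by the Yang–Baxter equation and unitarity. It does not change when all labels are rescaled by a common factor. Equal labels need not be distinguished: bring them together, apply $r(1)=1$, and retrace the path.

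Direct calculation gives
$$(\bar\omega\otimes1)(1\otimes\omega)=(1\otimes\bar\omega)(\omega\otimes1)=1,\qquad \bar\omega(Y\otimes1)\omega=\mathrm{tr}\,MY,\qquad y(x)y(x^*)=1.$$
It follows that
$$r_1(x)(v\otimes\omega)=v\otimes\omega+y(x)\,\omega\otimes v=y(x)\,r_2(x^*)(\omega\otimes v).\tag{2.2}$$
By unitarity, a label passes through $\omega$ at the cost of a scalar:
$$\mathcal R[(x,w,q^2w)\to(w,q^2w,x)](v\otimes\omega)=y(x/w)\,\omega\otimes v.\tag{2.3}$$
Applying (2.2) once for each site gives, for $\psi\in V^{\otimes L}$,
$$\mathcal R[(x,x^*,\xi)\to(x,\xi,x^*)](\omega\otimes\psi)=\frac{r_1(x\xi_1)\cdots r_L(x\xi_L)}{\prod_j y(x\xi_j)}\,(\psi\otimes\omega).\tag{2.4}$$

Define a vector with labels $(x,x^*)$ and a covector with labels $(x^*,x)$:
$$\kappa(x)=\frac{(K(x)\otimes1)\,\omega}{[x]},\qquad \kappa'(x)=\frac{\bar\omega\,(K'(x)\otimes1)}{[x]}.$$

**Lemma 4.** *The operator $\mathcal R$ of the flip $(x,x^*)\to(x^*,x)$ sends $\kappa(x)$ to $\kappa(x^*)$. The operator $\mathcal R$ that exchanges two pairs sends $\kappa(x)\otimes\kappa(w)$ to $\kappa(w)\otimes\kappa(x)$. The same statements hold for the covectors $\kappa'$.*

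*Proof.* With $\theta(x)=qx^{-1}v_{12}+xv_{21}$ we have
$$\kappa(x)=b\,v_{11}+qc\,v_{22}+\frac{h\,\omega+a\,\theta(x)}{[x]},\qquad r(x/x^*)=1+\frac{[x/q]}{[x^*]}E.\tag{2.5}$$
The operator $E$ kills $v_{11}$ and $v_{22}$, while $E\omega=(q+q^{-1})\omega$ and $E\theta(x)=(q/x+x/q)\omega$. So the first claim reduces to the two identities
$$[x^*]+(q+q^{-1})[x/q]=[x],\qquad [x^*]\theta(x)+[x^2/q^2]\,\omega=[x]\theta(x^*),$$
which hold on expansion.

Let $\omega^{(2)}=(1\otimes\omega\otimes1)\omega\in V^{\otimes4}$. Since $E_1\omega^{(2)}=\omega\otimes\omega=E_3\omega^{(2)}$, we have $r_1(x)\omega^{(2)}=r_3(x)\omega^{(2)}$. By (2.2),
$$K_1(x)r_1(xw)K_1(w)\,\omega^{(2)}=y(xw)[x][w]\ r_2(x^*/w)\,\kappa(x)\otimes\kappa(w).\tag{2.6}$$
Applying (2.1) to $\omega^{(2)}$ therefore gives
$$r_1(x/w)r_2(x^*/w)\,\kappa(x)\otimes\kappa(w)=r_3(w^*/x^*)r_2(w^*/x)\,\kappa(w)\otimes\kappa(x).$$
Both sides are transports to the ordering $(w,x,x^*,w^*)$. This proves the second claim.

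For the covectors, transpose. The matrix $K'^{\,T}$ is again a $K$-matrix, $q\,\kappa'(x)^T$ is its vector $\kappa(x)$, and $\mathcal R[\mathbf x\to\mathbf x']^T=\mathcal R[\mathbf x'^*\to\mathbf x^*]$. ∎

Fix $\lambda,\lambda'\in\mathbb C^\times$. Let $S$ be a finite set of auxiliary labels, partitioned in two ways: into *left pairs* with product $q^2/\lambda^2$, and into *right pairs* with product $q^2/\lambda'^2$.

Order $S$ as a sequence $\mathbf s$ of left pairs $(x,x')$, and let $\kappa_{\mathbf s}$ be the tensor product of the vectors $\kappa(\lambda x)$. Order it also as a sequence $\mathbf s'$ of right pairs $(x',x)$, and let $\kappa'_{\mathbf s'}$ be the tensor product of the covectors $\kappa'(\lambda'x)$. Define an operator on $V^{\otimes L}$ by
$$W_S\,\psi=(1\otimes\kappa'_{\mathbf s'})\ \mathcal R[(\mathbf s,\xi)\to(\xi,\mathbf s')]\ (\kappa_{\mathbf s}\otimes\psi).\tag{2.7}$$
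Lemma 4 and path independence give three properties.

* **(W1)** $W_S$ does not depend on the choice of $\mathbf s$ and $\mathbf s'$.
* **(W2)** For two such sets with the same $\lambda,\lambda'$, we have $W_{S_1}W_{S_2}=W_{S_1\sqcup S_2}=W_{S_2}W_{S_1}$.
* **(W3)** Reordering $\xi$ conjugates $W_S$ by the corresponding operator $\mathcal R$.

### 2.2 The general theorem

Let $\zeta=\varepsilon^2$ be a primitive $p$-th root of unity, so that $\varepsilon^p=\pm1$. Put
$$z_k=\zeta^kz,\quad Z=z^p,\quad Q=q^p,\quad \Xi_j=\xi_j^p,\quad X=Z/Q+Q/Z,\quad D=Q+Q^{-1}.$$
Take $\lambda=1$, $\lambda'=1/\varepsilon$ and $S=\{z_k,z_k^*:k\in\mathbb Z/p\}$. The left pair $(z_k,z_k^*)$ carries $\kappa(z_k)$, and the right pair $(z_k^*,z_{k+1})$ carries $\kappa'(\varepsilon z_k)$. Write $W(z)=W_S$ and
$$\nu_q(z,\xi)=\mu_q(z,\xi)\,y_q(z\xi)=q\xi+(q\xi)^{-1}-z/q-q/z.$$
The *wound transfer matrix* is
$$\tau(z)=\sigma\,[Z][Q^2/Z]\prod_{j=1}^L\nu_Q(Z,\Xi_j)\ W(z),\qquad \sigma=\varepsilon^p(-1)^{(p-1)(L-1)}.$$
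By (W2) it is a commuting family. For $p=\varepsilon=1$, take $\mathbf s=\mathbf s'=(z,z^*)$. Then (2.4) shows that $\tau(z)=T(z\,|\,q,\xi,K,K')$.

Define $h_p$ by
$$\prod_{k=0}^{p-1}\varphi(z_k)=(-1)^{p-1}\big(\varphi_+^pZ+\varphi_-^pZ^{-1}\big)+h_p.$$
Let $K^{[p]}$ have parameters $\big((-1)^{p-1}(\varphi_+^p+\varphi_-^p),\ h_p,\ b^p,\ (-1)^{p-1}c^p\big)$. These are symmetric in $\varphi_\pm$, hence polynomial in $a,h,b,c$. The function attached to $K^{[p]}$ is the displayed product. For $p=2$ this agrees with Section 1.3.

**Theorem 5.** *Let $K'^{\,\sharp}(Z)$ be the matrix $K'^{\,[p]}(\varepsilon^pZ)$ with its off-diagonal entries multiplied by $(-1)^{(p-1)L}$. For all $K,K'$, all $\xi\in(\mathbb C^\times)^L$ and all $q$ with $q^2\notin\{\zeta,\dots,\zeta^{p-1}\}$, the family $\tau(z)$ is well defined and is isospectral to*
$$T^\sharp(Z)=T\big(z^p\,\big|\,q^p,(\xi_1^p,\dots,\xi_L^p),K^{[p]},K'^{\,\sharp}\big).$$

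## 3. Functional relations

For general $p$, put
$$\Phi(Z)=\prod_{k=0}^{p-1}\varphi(z_k)\varphi'(\varepsilon z_k),\qquad A(Z)=\frac{[Q^2/Z]}{[Q/Z]}\,\Phi(Z)\prod_{j=1}^L\mu_Q(Z,\Xi_j),$$
$$\ell=(-1)^{L+1}\sigma\big((bc'/q)^p+(qcb')^p\big).$$

**Proposition 6.** *The operator $\tau(z)$ is a polynomial in $X$ of degree at most $L+2$. Its coefficients are regular on the parameter set of Theorem 5. Moreover:*

1. *the coefficient of $X^{L+2}$ is the scalar $\ell$;*
2. *$\tau(\xi_j)\,\tau(1/\xi_j)=A(\Xi_j)A(1/\Xi_j)$ for $j=1,\dots,L$;*
3. *$\tau(z)=A(Z)$ when $Z=\pm1$.*

*Proof.* We use three consequences of $\prod_k(1-\zeta^kx)=1-x^p$:
$$\prod_k\nu_q(z_k,\xi_j)=\nu_Q(Z,\Xi_j),\qquad \prod_k y_q(z_k)=(-1)^{p-1}y_Q(Z),\qquad \prod_{m=0}^{2p-1}[\varepsilon^mz]=\varepsilon^p[Z]^2.\tag{3.1}$$
Unless stated otherwise, the orderings are
$$\mathbf s=(z_0,z_0^*,\dots,z_{p-1},z_{p-1}^*),\qquad \mathbf s'=(z_0^*,z_1,z_1^*,\dots,z_{p-1}^*,z_0).$$
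The *standard path* first moves $\mathbf s$ through $\xi$, and then moves $z_0$ to the right end.

**Step 1: polynomiality.** By (W1), $\tau$ is invariant under $z\to\zeta z$ and under $z\to z^*$. On the standard path, the $z$-dependent denominators are of three kinds.

* Those of $r(z_k/\xi_j)$ and $r(z_k^*/\xi_j)$. Their product is $q^3\xi_j^{-1}\nu_q(z_k,\xi_j)$, and it cancels in $\tau$.
* Those of $r(z_0/z_k^*)$ for $0\le k<p$. Their product is $Z[Q^2/Z]$, and it cancels in $\tau$.
* The factors $[\varepsilon^mz]$ in $\kappa$ and $\kappa'$. They vanish only where $Z^2=1$.

So the poles of $\tau$ in $\mathbb C^\times$ lie in $\{Z^2=1\}$. By the symmetry $z\to z^*$ they also lie in $\{Z^2=Q^4\}$. Hence there are none, and $\tau$ is a polynomial in $X$. Every factor of $W$ has a finite limit as $z\to\infty$, so the degree is at most $L+2$.

At any parameter value allowed in Theorem 5, the standard-path formula is regular for all but finitely many $z$. Interpolation at $L+3$ points shows that the coefficients of $\tau$ are regular there. The first item above also shows:

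$(\ast)$ $\tau(z)$ is a Laurent polynomial in $\xi_1$ with exponents in $[-p,p]$.

**Step 2: the top coefficient.** Let $z\to\infty$ on the standard path. The labels $z_k$ are large, the $\xi_j$ are intermediate, and the $z_k^*$ are small. Define the *height* of a basis tensor as the number of large labels carrying $v_2$ minus the number of small labels carrying $v_2$.

The matrices $r(\infty)$ and $r(0)$ fix $v_{11}$ and $v_{22}$, and
$$r(\infty):\quad v_{12}\mapsto-qv_{21}+(1-q^2)v_{12},\qquad v_{21}\mapsto-qv_{12},$$
$$r(0):\quad v_{21}\mapsto-q^{-1}v_{12}+(1-q^{-2})v_{21},\qquad v_{12}\mapsto-q^{-1}v_{21}.$$
The terms with coefficient $1-q^{\pm2}$ hand a $v_2$ to the larger label, so they raise the height. The other terms preserve it, as do crossings of two large labels. By (2.5),
$$\kappa(\infty)=b\,v_{11}+qc\,v_{22}+a\,v_{21},\qquad \kappa'(\infty)^T=q^{-1}c'v_{11}+b'v_{22}+q^{-1}a'v_{21}.$$
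The three terms have heights $0,0,1$ in $\kappa(\infty)$ and $0,0,-1$ in $\kappa'(\infty)$. Thus only terms that have height $0$ throughout contribute to $W(\infty)$.

In such a term, $z_k$ and $z_k^*$ start with the same vector $v_{s_k}$. Their two crossings with a given $\xi_j$ have total weight $1$ and leave $\psi$ unchanged. When $z_0$ then moves to the right, it must leave $v_{s_{k-1}}$ on $z_k$, because $z_k$ is paired on the right with $z_{k-1}^*$. It therefore goes on with $v_{s_k}$, and crosses $z_k^*$ with weight $1$. Summing over the $s_k$ gives
$$W(\infty)=\mathrm{tr}_{V^{\otimes p}}\big(\mathrm{diag}(bc'/q,\ qcb')^{\otimes p}\ \Omega\big),\qquad \Omega=r_{p-1}(\zeta^{1-p})\cdots r_1(\zeta^{-1}).$$

Now $\Omega=\mathcal R[(1,\zeta,\dots,\zeta^{p-1})\to(\zeta,\dots,\zeta^{p-1},1)]$. Scale invariance and path independence give $\Omega^p=1$. So the trace of $\Omega$ on each subspace with a fixed number of $v_2$'s is a rational function of $q$ with finitely many values, and is therefore constant.

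At $q=1$ each factor of $\Omega$ is $1-E$. This operator fixes $v_{11},v_{22}$ and sends $v_{12}\mapsto-v_{21}$, $v_{21}\mapsto-v_{12}$. So $\Omega$ is a cyclic shift up to signs, and only $v_1^{\otimes p}$ and $v_2^{\otimes p}$ contribute to the traces. Hence $W(\infty)=(bc'/q)^p+(qcb')^p$. The prefactor in $\tau$ is asymptotic to $(-1)^{L+1}\sigma X^{L+2}$, which proves (1).

**Step 3: the value at $z=\xi_1$.** Let $\xi'=(\xi_2,\dots,\xi_L)$. Define operators on $V^{\otimes L}$ by
$$B(x)=r_{L-1}(x/\xi_L)\cdots r_1(x/\xi_2),\qquad G(w)=B(\varepsilon/w)^{-1}\,\bar K'_L(w)\,B(\varepsilon w),$$
where
$$\bar K'=(1\otimes\bar\omega)(1\otimes K'\otimes1)(\omega\otimes1)=\begin{pmatrix}K'_{22}&qK'_{12}\\ q^{-1}K'_{21}&K'_{11}\end{pmatrix}.$$
The matrix $\bar K'$ is conjugate to $K'^{\,T}$ by a constant matrix. So (1.1) gives
$$G(w)G(1/w)=\varphi'(w)\varphi'(1/w),\qquad G(\pm1)=\varphi'(\pm1).\tag{3.2}$$
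Move $\zeta x$ through $\xi'$, and then use (2.4) for $x^*$. This gives
$$(1\otimes\kappa'(\varepsilon x))\,\mathcal R[(x,x^*,\zeta x,\xi')\to(x,\xi',x^*,\zeta x)]\,(\kappa(x)\otimes\psi)=\frac{K_1(x)G(\varepsilon x)\,\psi}{[x][\varepsilon x]\prod_{j\ge2}y(x\xi_j)}.\tag{3.3}$$
Let $J_m(z)=K_1(\varepsilon^mz)$ for even $m$ and $J_m(z)=G(\varepsilon^mz)$ for odd $m$. Put
$$\Pi^+=J_0J_1\cdots J_{2p-1},\qquad \Pi^-=J_1J_2\cdots J_{2p},\qquad \rho(z)=\sigma[Z]^2\prod_{j\ge2}y_Q(Z\Xi_j).$$

At $z=\xi_1$ the labels $z_0$ and $\xi_1$ coincide. The reordering in (2.7) can then be read as
$$(z_0;\ z_0^*,z_1,\dots,z_{p-1}^*,z_p;\ \xi')\ \to\ (z_0;\ \xi';\ z_0^*,z_1,\dots,z_{p-1}^*,z_p),\tag{3.4}$$
in which the first factor does not move. Apply (3.3) for $x=z_{p-1},\dots,z_0$ in turn. By (3.1), the result is $W(\xi_1)=\Pi^+(\xi_1)/\rho(\xi_1)$.

Put $g(Z)=[Q][Q^2/Z]\prod_{j\ge2}\mu_Q(Z,\Xi_j)$. Since $\nu_Q(Z,Z)=[Q][Z]$, we obtain
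$$\tau(\xi_1)=g(\Xi_1)\,\Pi^+(\xi_1).\tag{3.5}$$

**Step 4: the value at $z=1/\xi_1$.** Keep $\mathbf s'$, but take $\mathbf s=(z_1,z_1^*,\dots,z_p,z_p^*)$, where $z_p=z$. Use the following path. First exchange $z^*$ and $\xi_1$. Next move the other auxiliary labels through the pair $(\xi_1,z^*)$. Finally move all auxiliary labels through $\xi'$.

As $z\to1/\xi_1$, only the first exchange is singular, and $r(z^*/\xi_1)/y(z^*/\xi_1)\to\omega\bar\omega$. The covector $\bar\omega$ turns $\kappa(z)\otimes\psi$ into $K_1(z)\psi/[z]$. The new vector $\omega$ has labels $(\xi_1,q^2\xi_1)$, so by (2.3) each remaining auxiliary label $x$ passes through it with the factor $y(x/\xi_1)$.

Up to the scalar $\prod_{x\in S}y(x/\xi_1)$, we have reached
$$\omega\otimes\kappa(z_1)\otimes\dots\otimes\kappa(z_{p-1})\otimes K_1(z)\psi/[z].$$
The rest of the path is (3.4), with $\kappa(z_0)$ replaced by $\omega$. Therefore
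$$\frac{W(z)}{y_Q(Z/\Xi_1)\,y_Q(Q^2/(Z\Xi_1))}\ \longrightarrow\ \frac{\Pi^-(1/\xi_1)}{\rho(1/\xi_1)}.$$
The denominator on the left, multiplied by $\nu_Q(Z,\Xi_1)$, equals $\nu_Q(Z,1/\Xi_1)$. At $Z=1/\Xi_1$ this is $[Q][Z]$. As in Step 3, we obtain
$$\tau(1/\xi_1)=g(1/\Xi_1)\,\Pi^-(1/\xi_1).\tag{3.6}$$

By (1.1) and (3.2), each product $J_{2p-m}(1/z)J_m(z)$ is a scalar. Cancelling from the middle outwards gives $\Pi^-(1/z)\Pi^+(z)=\Phi(Z)\Phi(1/Z)$. At $Z=\Xi_1^{\pm1}$ we have $\mu_Q(Z,\Xi_1)=[Q][Q/Z]$, so $g\Phi=A$ at these points. This proves (2) for $j=1$, and (W3) gives it for every $j$.

**Step 5: the values at $Z=\pm1$.** Fix $z$ with $Z=\pm1$, and vary $\xi_1$. By continuity, (3.5) and (3.6) hold wherever their right sides are regular. This includes all values of $\xi_1$ used below, because $\xi'$ is generic.

If $\Xi_1^{\pm1}=Q^2/Z$, then $\tau(z)=\tau(\xi_1^{\pm1})$ by the symmetries in Step 1. This value is zero, because $g(Q^2/Z)=0$. We have found $2p$ distinct zeros in $\xi_1$. By $(\ast)$, the quotient $\tau(z)/\mu_Q(Z,\Xi_1)$ is independent of $\xi_1$. So is $A(Z)/\mu_Q(Z,\Xi_1)$. It therefore suffices to prove (3) at $\xi_1=z$, where by (3.5) it says that $\Pi^+(z)=\Phi(Z)$.

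Choose $0\le n<p$ with $\varepsilon^nz=\pm1$. By (1.1) and (3.2), $J_n$ and all products $J_{n-k}J_{n+k}$ are scalars. The same holds with $n+p$ in place of $n$. So the two blocks $J_0\cdots J_{2n}$ and $J_{2n+1}\cdots J_{2p-1}$ collapse from their centres. Each $J_m$ contributes $\varphi(\varepsilon^mz)$ for even $m$ and $\varphi'(\varepsilon^mz)$ for odd $m$. The product is $\Phi(Z)$. ∎

## 4. Proof of Theorem 5

The parameter set is irreducible, and both families are regular on it. So it suffices to treat generic parameters.

Define admissible functions as in Section 1.3, using the $A$ and $\ell$ of Section 3. By Proposition 6, every eigenvalue of $\tau$ is an admissible solution of
$$\Lambda(\Xi_j)\Lambda(1/\Xi_j)=A(\Xi_j)A(1/\Xi_j),\qquad j=1,\dots,L.\tag{4.1}$$

Now apply Proposition 6, with $p=\varepsilon=1$, to $T^\sharp$. It has the same function $\Phi$, and hence the same $A$. The products of its off-diagonal parameters that play the roles of $bc'$ and $cb'$ are $\sigma(bc')^p$ and $\sigma(cb')^p$. So it also has the same $\ell$. Thus every eigenvalue of $T^\sharp$ is an admissible solution of (4.1) as well.

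*There are at most $2^L$ solutions.* Write an admissible function as $\Lambda_0+(X^2-D^2)U(X)$, with $\Lambda_0$ fixed and $\deg U<L$. Then (4.1) consists of $L$ quadratic equations in the $L$ coefficients of $U$. Suppose their homogeneous quadratic parts vanish. Then, for each $j$, $U$ vanishes at the value of $X$ given by $Z=\Xi_j$ or by $Z=1/\Xi_j$. This gives $L$ distinct zeros, so $U=0$. There are thus no solutions at infinity. The solution set is therefore finite, and Bézout's theorem gives the bound.

*Each family has $2^L$ distinct eigenvalues.* By (3.5) and (W3), $\tau(\xi_j)$ is a nonzero scalar multiple of an operator $\Pi_j$. This operator is $\Pi^+$ for the ordering with $\xi_j$ first, conjugated back to the original ordering. The $\Pi_j$ commute and are rational in the parameters.

For generic $\xi$, they are regular at the point
$$q=1,\qquad K(z)=\mathrm{diag}(1/z,z),\qquad K'=1.$$
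There every $r$ equals the signed flip $1-E$. So $G=1$, and $\Pi_j$ is $\pm\,\mathrm{diag}(1/\Xi_j,\Xi_j)$ acting on site $j$. Some linear combination of the $\Pi_j$ therefore has simple spectrum at this point, and hence generically. At the same point $Q=1$, $K^{[p]}(Z)=\pm\,\mathrm{diag}(1/Z,Z)$ and $K'^{\,\sharp}=1$. So the same argument applies to $T^\sharp$.

For generic parameters, the spectrum of each family is therefore the full solution set of (4.1), and each solution occurs once. ∎

**Remark.** The operator $K_1(x)G(\varepsilon x)$ is a transport operator of Cherednik's boundary qKZ equations [16] with step $\zeta$, and $\Pi_j$ is the $p$-step monodromy. So Theorem 5 also determines the complete joint spectrum of these monodromies, for arbitrary $K$-matrices.

## 5. Proof of Theorem 1(a)

By continuity we may take $q$ and $u$ generic. Put
$$\xi=(-1,1,\dots,-1,1),\qquad \mathbf x=(-z,z,z^*,-z^*),\qquad \bar\omega^{(2)}=\bar\omega(1\otimes\bar\omega\otimes1).$$

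**The bulk.** Place the auxiliary space to the right of the quantum space. By the definition of $\check{\mathbf R}$, the product $\mathbf R_{0N}\cdots\mathbf R_{01}\mathbf K^\alpha_0\mathbf R_{10}\cdots\mathbf R_{N0}$ equals
$$[q^2/z]^{4N}\ \mathcal R[(-z,z,\xi)\to(\xi,-z,z)]\ \mathbf K^\alpha_{12}(u)\ \mathcal R[(\xi,-\tfrac1z,\tfrac1z)\to(-\tfrac1z,\tfrac1z,\xi)].$$

Write the trace as $\mathrm{tr}\big((M\otimes M)Y\big)=\bar\omega^{(2)}\,Y_{12}\,\omega^{(2)}$. Give $\omega^{(2)}$ the labels $(-1/z,1/z,z^*,-z^*)$. By (2.3), each $\xi_j$ passes through $\omega^{(2)}$ with the factor $y(z)y(-z)=-[z]/[q^2/z]$. At this cost, moving the first two legs of $\omega^{(2)}$ to the left through $\xi$ can be replaced by moving the last two legs to the right through $\xi$. The latter operation commutes with $\mathbf K^\alpha_{12}$. Hence
$$t^{\alpha,\beta}(u)\,\psi=\big([z][q^2/z]\big)^{2N}\big(1\otimes\bar\omega^{(2)}\mathbf K'^{\,\beta}_{12}(2\eta-u)\big)\,\mathcal R[(\mathbf x,\xi)\to(\xi,\mathbf x)]\,\big(\mathbf K^\alpha_{12}(u)\,\omega^{(2)}\otimes\psi\big).\tag{5.1}$$

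**The boundaries.** Equation (2.6) and its transpose give
$$F_K(w)\,\omega^{(2)}=-[w]^2y(-w^2)\ \mathcal R[(-w,-w^*,w,w^*)\to(-w,w,-w^*,w^*)]\ \kappa(-w)\otimes\kappa(w),$$
$$\bar\omega^{(2)}F_{K'}(w)=-[w]^2y(-w^2)\ \big(\kappa'(w)\otimes\kappa'(-w)\big)\ \mathcal R[(w^*,-w^*,w,-w)\to(w^*,w,-w^*,-w)].$$

For type II, take $w=iz$ in the first formula and $w=iz^*$ in the second. In both cases the free legs have labels $i\mathbf x$.

For type I, take $w=z$ and $w=z^*$ respectively. The extra factor $r(-1)$ acts as $r_3(-1)$ on the vector, since $r_1\omega^{(2)}=r_3\omega^{(2)}$, and as $r_1(-1)$ on the covector. In both cases it changes the labels of the free legs to $\mathbf x$.

We have $y(-z^2)=-\cosh u/\cosh(u-\eta)$ and $y(z^2)=-\sinh u/\sinh(u-\eta)$. So the scalar factors are
$$\gamma_{\rm I}(u)=[z^2]\sinh u,\qquad \gamma_{\rm II}(u)=-[z^2]\cosh u,$$
and (5.1) becomes
$$t^{\alpha,\beta}(u)=\gamma_\alpha(u)\,\gamma_\beta(2\eta-u)\,\big([z][q^2/z]\big)^{2N}\,W_S,\qquad S=\{\pm z,\pm z^*\}.\tag{5.2}$$
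Here $\lambda=1$ if $\alpha={\rm I}$ and $\lambda=i$ if $\alpha={\rm II}$. The parameter $\lambda'$ is determined by $\beta$ in the same way.

If $\alpha=\beta$, the left and right pairings coincide, and (W2) recovers the factorisation of [1, 8]. If $\alpha\ne\beta$, they form a single cycle, which is the case $p=2$ of Section 2.2. In that case $\sigma=1$, because $L$ is even. Also $\nu_Q(Z,1)=[z][q^2/z]=-\nu_Q(-Z,-1)$.

**Case (I,II).** Here $\varepsilon=-i$, and (5.2) reads $t^{\rm I,II}(u)=f(u)\,\tau(z)$. By Theorem 5, $\tau(z)$ is isospectral to $T(Z\,|\,Q,(1,\dots,1),\hat K^{\rm I},\hat K'^{\,\rm II})$.

**Case (II,I).** Multiply all labels by $i$. Then $\lambda=1$ and $\varepsilon=i$, and (5.2) reads $t^{\rm II,I}(u)=f(u)\,\tau(iz)$, with inhomogeneities $i\xi$. By Theorem 5, $\tau(iz)$ is isospectral to
$$T\big(-Z\,\big|\,Q,(-1,\dots,-1),\hat K^{\rm I},\hat K'^{\,\rm II}\big)=T\big(Z\,\big|\,Q,(1,\dots,1),\hat K^{\rm II},\hat K'^{\,\rm I}\big).$$
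The equality follows from the definition of $T$, since $L$ is even. ∎

## 6. Proofs of Theorem 2 and Theorem 1(b)

By Theorem 1(a), we may work with the homogeneous XXZ transfer matrix. Its $A$ and $\ell$ are those of Section 1.3. Since $Q^4\ne1$, we have $D\ne0$, and $X$ is a local coordinate at $Z=1$.

### Proof of Theorem 2(a)

Perturb all parameters of the XXZ chain, including the inhomogeneities $\Xi_j$. Put $w=Z+1/Z$ and $w_j=\Xi_j+1/\Xi_j$. For admissible $\Lambda$, the function
$$\Delta(w)=\frac{\Lambda(Z)\Lambda(1/Z)-A(Z)A(1/Z)}{w-2}$$
is holomorphic near $w=2$. Consider the equations stating that the divided differences $\Delta[w_1,\dots,w_k]$ vanish for $k=1,\dots,L$. They are quadratic in the coefficients of the polynomial $U$ of Section 4, and holomorphic in the parameters. For generic parameters they are equivalent to (4.1). At $\Xi=(1,\dots,1)$ they are (1.2).

At $\Xi=(1,\dots,1)$ they have no solution at infinity. Indeed, suppose $\Lambda_1=(X^2-D^2)U(X)$ satisfies $\Lambda_1(Z)\Lambda_1(1/Z)=O((Z-1)^{2L+2})$. Then $\Lambda_1$ vanishes to order at least $L+1$ at $Z=1$. So $(X-D)^L$ divides $U$, and $U=0$.

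Consequently the $2^L$ solutions, counted with multiplicity, vary continuously near this point. So do the eigenvalues. The two multisets agree generically by Section 4, and hence they agree at this point. ∎

### Proof of Theorem 2(b)

For any polynomial $\mathsf Q$ in $X$ we have $\mathsf Q(Q^2Z)=\mathsf Q(1/Z)$. With $Z=e^v$, put
$$\Gamma(v)=\Lambda(Z)\mathsf Q(Z)-A(Z)\mathsf Q(1/Z).$$
Then
$$\Lambda(1/Z)\,\Gamma(v)+A(Z)\,\Gamma(-v)=\big(\Lambda(Z)\Lambda(1/Z)-A(Z)A(1/Z)\big)\,\mathsf Q(Z).\tag{6.1}$$

Let $\Lambda$ be an eigenvalue. Require that the coefficients of $v,v^3,\dots,v^{2L-1}$ in $\Gamma$ vanish. These are $L$ linear conditions on $\mathsf Q$, so they have a monic solution of some degree $m\le L$.

The right side of (6.1) is $O(v^{2L+2})$, and $\Lambda(1)=A(1)\neq0$. So $\Gamma$ cannot vanish to an exact even order $\le 2L$. Therefore $\Gamma=O(v^{2L+1})$.

Now consider
$$\Psi=\Lambda(Z)\mathsf Q(Z)-A(Z)\mathsf Q(1/Z)-A(Q^2/Z)\mathsf Q(Z/Q^2).$$
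It is invariant under $Z\to Q^2/Z$. Its only possible poles in $\mathbb C^\times$ are simple poles at the fixed points $Z=\pm Q$, and the invariance excludes them. So $\Psi$ is a polynomial in $X$. Letting $Z\to\infty$ shows that $\Psi=\chi_mX^{L+2+m}$ plus lower terms.

The function $A(Q^2/Z)$ vanishes to order at least $2L+1$ at $Z=1$, and it vanishes at $Z=-1$. Also $\Lambda(-1)=A(-1)$. Hence $(X-D)^{2L+1}(X+D)$ divides $\Psi$. If $m=L$, this gives (1.3). If $m<L$, it forces $\Psi=0$ and $\chi_m=0$, and (1.3) holds again.

Conversely, let $\Lambda$ be a polynomial in $X$ satisfying (1.3), where $\mathsf Q(\pm1)\ne0$ and either $m=L$ or $\chi_m=0$. Comparing top coefficients and evaluating at $Z=\pm1$ shows that $\Lambda$ is admissible. Moreover $\Gamma=O(v^{2L+1})$. By (6.1), the function $\Lambda(Z)\Lambda(1/Z)-A(Z)A(1/Z)$ is $O(v^{2L+1})$. It is even in $v$, so (1.2) holds, and part (a) applies. ∎

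### Proof of Theorem 1(b)

Simplicity of the spectrum is a Zariski-open condition, and isospectral families with simple spectrum are conjugate. So it suffices to find one choice of boundary parameters with simple spectrum.

Choose parameters with $\Phi(1)\ne0$ and $bc'\ne0$. Rescaling $b$ and $c$ with $bc$ fixed leaves $A$ unchanged and makes $|\ell|$ arbitrarily large. Write $\ell=\delta^{-L-1}$ with $\delta$ small. The admissible functions are
$$\Lambda=A(-1)\frac{D-X}{2D}+(X+D)\,P\Big(\frac{X-D}{\delta}\Big),$$
where $P$ is monic of degree $L+1$ and $P(0)=P_0:=A(1)/(2D)\ne0$.

Put $Z=e^{\delta v}$ in (1.2) and take the coefficients of $v^2,v^4,\dots,v^{2L}$. These $L$ equations extend holomorphically to $\delta=0$. There, with $x=-[Q]v$, they say that
$$P(x)P(-x)=P_0^2+(-1)^{L+1}x^{2L+2}.$$
The right side has $L+1$ distinct pairs of opposite nonzero roots, and $P$ takes one root from each pair. Changing one choice changes the sign of $P(0)$. So exactly $2^L$ choices satisfy $P(0)=P_0$.

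Each of these solutions is nondegenerate. A vector in the kernel of the Jacobian is a polynomial $\dot P$ of degree at most $L$ with $\dot P(x)P(-x)+\dot P(-x)P(x)=0$. Since $P(x)$ and $P(-x)$ are coprime, $P$ divides $\dot P$, and so $\dot P=0$.

By the implicit function theorem, (1.2) has $2^L$ distinct admissible solutions for small $\delta\neq0$. By Theorem 2(a), the spectrum is then simple. ∎

## 7. Hamiltonians

Suppose $\sinh4\eta\ne0$ and $\Phi(1)\ne0$. By Proposition 6(3), $t^{\alpha,\beta}/f$ is a nonzero scalar at $u=0$. Its logarithmic derivative $H$ at $u=0$ is the Hamiltonian of the mixed chain. By Theorem 1, $H$ has the same characteristic polynomial as $\partial_u\log T(e^{2u})|_{u=0}$. The latter is the open XXZ Hamiltonian
$$\frac{4}{[Q]}\sum_{j=1}^{2N-1}E_j(Q)+\text{(fields on sites $1$ and $2N$)}+\text{const}.\tag{7.1}$$

**Proof of Corollary 3.** By continuity, take $q$ generic. Let $(\alpha,\beta)=({\rm II,I})$ and $K=K'=1$. Then $\hat K^{\rm II}=\hat K'^{\,\rm I}=1$, and the fields in (7.1) are absent.

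We have $y(-1)=-2/d$, $y'(1)=1/[q]$ and $y'(-1)=[q]/d^2$. So the derivative of $r_2(-z)r_1(z)r_3(z)r_2(-z)$ at $u=0$ is $\mathbf h/[q]$, where
$$\mathbf h=E_1+2E_2+E_3-\tfrac2d\big((E_1+E_3)E_2+E_2(E_1+E_3)\big).$$
Up to a constant, $\frac12[q]H$ is the sum of three contributions.

* Each pair of neighbouring sites contributes a copy of $\mathbf h$.
* The matrix $\mathbf K^{\rm II}(u)\propto r(z^2)$ contributes $E_1$.
* The other end contributes the normalised partial trace of $\mathbf h$ over its last two factors, with weight $(M\otimes M)\mathbf K'^{\,\rm I}(2\eta)\propto(M\otimes M)\big(1+\frac{d^2-4}{d}E\big)$. Since $\mathrm{tr}\,M=d$ and $\mathrm{tr}_2(M_2E)=1$, this is $(1-4/d^2)E_{L-1}$ plus a constant.

The sum is $\frac2dH_{\rm mix}$. As $d[q]=[Q]$, we get $H=\frac4{[Q]}H_{\rm mix}+\text{const}$. Hence the spectra of $H_{\rm mix}$ and $\sum_jE_j(q^2)$ agree up to a shift.

The normalised traces of $E_j$ and $E_jE_{j+1}$ on $V^{\otimes L}$ are $d/4$ and $1/4$. So both operators have normalised trace $(L-1)(d^2-2)/4$, and the shift is zero. ∎
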